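\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\z}{\bar z}
\newcommand{\Zb}{\bar Z}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\DD}{\frac{\p^n}{\p s^n}Y_z^\alpha Y_w^\beta}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Heat Equations in $\R\times\C$ without Subharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any real, nonharmonic polynomial on $\C$ and let $\tau\neq0$. Put
$\Zb_{\tau p}=\frac{\p}{\p\z}+\tau\frac{\p p}{\p\z}$. We estimate the heat kernel $H_{\tau p}$
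of $\Box_{\tau p}=\Zb_{\tau p}\Zb_{\tau p}^*$ and all of its derivatives, uniformly in $\tau$,
with the optimal Gaussian constant and with no condition on the sign of $\triangle p$.
The loss of subharmonicity costs a factor given by an obstacle problem. Up to logarithms,
this factor is sharp for every polynomial, at every point, and on every time interval $(0,s]$.
It follows that $|H_{\tau p}|\le C/s$ if and only if $\tau p$ is a bounded perturbation of a
subharmonic function, and that $H_{\tau p}(s,z,z)=s^{-1/2+o(1)}$ as $s\to\infty$ whenever
$\triangle p$ has odd degree. The basic upper bound holds for all smooth weights.
\end{abstract}

\keywords{heat kernel, weighted $\bar\partial$, Pauli operator, obstacle problem, Gaussian decay}
\subjclass[2020]{32W30 (Primary), 35K08, 35R35}

\maketitle

\section{Introduction}

Fix a real, nonharmonic polynomial $p$ on $\C$ and a real number $\tau\ne0$, and set
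\[
\Zb_{\tau p}=\frac{\p}{\p\z}+\tau\frac{\p p}{\p\z},\qquad
Z_{\tau p}=\frac{\p}{\p z}-\tau\frac{\p p}{\p z},\qquad
\Box_{\tau p}=-\Zb_{\tau p}Z_{\tau p}.
\]
The initial value problem
\[
\frac{\p u}{\p s}+\Box_{\tau p}u=0,\qquad u(0,z)=f(z)
\]
is solved by $u(s,z)=\int_\C H_{\tau p}(s,z,w)f(w)\,dw$. For subharmonic $p$ and $\tau>0$,
the main theorem of Raich \cite{Ra06} asserts that
\begin{equation}\label{eq:raich}
\Big|\DD H_{\tau p}(s,z,w)\Big|\le \frac{C}{s^{n+1+\frac12(|\alpha|+|\beta|)}}\,
e^{-\frac{|z-w|^2}{32s}}e^{-c\frac{s}{\mu(z)^2}}e^{-c\frac{s}{\mu(w)^2}}.
\end{equation}
Here $Y_z^\alpha$ is a product of $|\alpha|$ factors $Z_{\tau p}$ or $\Zb_{\tau p}$ acting in $z$,
$Y^\beta_w$ is a product of $|\beta|$ of their complex conjugates acting in $w$, and the radius
$\mu(z)$ is determined by
\[
\mu(z)^2\max_{|\zeta-z|\le\mu(z)}|\tau p_{z\z}(\zeta)|=1.
\]
It is comparable to the function $\mu(z,1/|\tau|)$ of \cite{Ra06}.

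We remove the subharmonicity hypothesis and replace $\frac1{32}$ by the optimal constant $1$.
Two changes in the form of the estimate are forced. First, the last two factors of
\eqref{eq:raich} are too small for large $s$, even in the subharmonic case
(Appendix~\ref{app}). We use instead the action of a potential $W\ge0$,
\[
\cA_W(s,z,w)=\inf_{\gamma(0)=w,\ \gamma(s)=z}\int_0^s\big(|\gamma'(t)|^2+W(\gamma(t))\big)\,dt
\ \ge\ \frac{|z-w|^2}s .
\]
Second, without subharmonicity even the bound $|H_{\tau p}|\le C/s$ can fail. The failure is
measured by the unique solution $h=h_s\in W^{2,4}_{\rm loc}(\C)$ of the obstacle problem
\begin{equation}\label{eq:obst}
h\ge0,\qquad h_{z\z}\le \tau p_{z\z}+\frac{e^{2h}}s,\quad\text{with equality where }h>0.
\end{equation}
If $\tau p$ is subharmonic, then $h_s=0$. Let $d=2+\deg\triangle p$ and
\[
\ell=\min\{\mu,\sqrt s\},\qquad L=\log\Big(e+\frac s{\mu^2}\Big),\qquad
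\omega=\min\Big\{L,\ 1+\sup_\C h_s\Big\}.
\]
Let $\rho_s$ be the distance in the metric $|d\zeta|/(\mu L^{d^2})$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $p$ be a real, nonharmonic polynomial and $\tau\neq0$. There is $c_0>0$, depending only on
$d$, with the following property. For $s>0$ and $z,w\in\C$, put
\[
W=\frac{c_0e^{-2h_s}}{\omega\mu^2},\qquad E=\max\{\cA_W(s,z,w),\ c_0\rho_s(z,w)\}.
\]
Then
\[
\Big|\DD H_{\tau p}(s,z,w)\Big|\le
C\,\frac{\big(L(z)L(w)(1+E)\big)^N}{s^{n+1}\,\ell(z)^{|\alpha|}\,\ell(w)^{|\beta|}}\;
e^{h_s(z)+h_s(w)-E},
\]
where $C$ and $N$ depend only on $d$, $n$, $|\alpha|$ and $|\beta|$.
\end{thm}

The obstacle factor is sharp at every point, with the exact constant in the exponent.

\begin{thm}\label{thm:sharp}
There are $C$ and $N$, depending only on $d$, so that for all $\tau\neq0$, $s>0$ and $z\in\C$,
\[
C^{-1}L(z)^{-N}e^{2h_s(z)}\le\sup_{0<t\le s}t\,H_{\tau p}(t,z,z)\le C\,L(z)^{N}e^{2h_s(z)}.
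\]
\end{thm}

\subsection{Subharmonic weights}
Christ \cite{Ch91} proves exponential decay for the kernel of $\Box_\vp^{-1}$ and for the weighted
Bergman kernel when $\triangle\vp$ is a doubling measure. Berndtsson \cite{Be96} treats
$\Box_\vp$ as a magnetic Schr\"odinger operator, whose electric potential is nonnegative exactly
when $\vp$ is subharmonic. Kurata \cite{Ku00} bounds heat kernels of magnetic Schr\"odinger
operators with nonnegative potentials. As quoted in \cite{Ra06}, his theorem gives a Gaussian
with an unspecified constant and the time decay $\exp(-c(s/\mu(z)^2)^{1/\deg p})$.
Loss and Thaller \cite{LT97} find the optimal diagonal bound when the magnetic field is bounded
below by a positive constant. Raich \cite{Ra07} studies subharmonic $p$ with $\tau<0$ by reducing to
the case $\tau>0$. In all of these applications to $\Box_\vp$, the function $\triangle\vp$ has one sign.

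\subsection{Weights whose Laplacian changes sign}
The closest work that we know is that of Hitrik, Sj\"ostrand and Vogel \cite{HSV25}, which follows
\cite{SV23}. On a compact Riemann surface, they count the exponentially small singular values of
a weighted $\bar\partial$-operator in the semiclassical limit by means of a double obstacle problem.
We take from them the idea of inserting the solution of an obstacle problem into H\"ormander's
inequality. In \eqref{eq:obst}, the term $e^{2h}/s$ plays the part of their second obstacle.
Our results concern the kernel pointwise, involve no semiclassical limit, and allow any zero set
of $\triangle p$. For the large time behavior of heat kernels with compactly supported radial
fields, see Kova\v r\'\i k \cite{Ko12}.

\subsection{Discussion of Theorem \ref{thm:main}}
The two theorems identify the polynomials that satisfy a Gaussian estimate.

\begin{cor}\label{cor:range}
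For a real, nonharmonic polynomial $p$ and $\tau\ne0$, the following are equivalent.
\begin{itemize}
\item[(a)] $\sup_{s,z}sH_{\tau p}(s,z,z)<\infty$.
\item[(b)] $\tau p$ is the sum of a subharmonic function and a bounded function.
\item[(c)] There is $c>0$ so that, with $A=\cA_{c\mu^{-2}}(s,z,w)$, for all $n,\alpha,\beta$ and suitable $C,N$,
\[
\Big|\DD H_{\tau p}(s,z,w)\Big|\le \frac{C(1+A)^N}{s^{n+1+\frac12(|\alpha|+|\beta|)}}\,e^{-A}.
\]
\end{itemize}
In {\rm(c)} we have $s/\mu(z)^2+s/\mu(w)^2\le C(1+A)^{d-1}$. If $\tau p$ is subharmonic, all constants
depend only on $d$ and the number of derivatives.
\end{cor}

For example, $|z|^4-|z|^2$ satisfies (b). Outside this class the kernel can decay like a power of
$s$. Let $p_d$ be the homogeneous part of $p$ of degree $d$.

\begin{cor}\label{cor:long}
Let $\tau>0$. There is a unique continuous $U:\C\to[0,1]$ such that $U-p_d$ is subharmonic on
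$\{U>0\}$ and superharmonic on $\{U<1\}$. The number $\kappa=U(0)$ is positive if and only if
$p_d$ has no subharmonic minorant. In that case, for every $z\in\C$,
\[
H_{\tau p}(s,z,z)=s^{\kappa-1+o(1)}\qquad(s\to\infty).
\]
If $\kappa=0$, then $H_{\tau p}(s,z,z)\le s^{-1+o(1)}$. If $d$ is odd, then $\kappa=\frac12$.
\end{cor}

The proof of Theorem \ref{thm:main} has three steps. Section \ref{sec:general} proves an estimate
for every smooth weight, with constants independent of the weight. It uses the exponential weights
of Davies \cite{Da89}; the action enters heat kernel bounds in \cite{Si84,LY86}.
Section \ref{sec:obst} proves an uncertainty principle for $\tau p-h_s$, which replaces the
one used in \cite{Ch91,Ku00}. Section \ref{sec:est} obtains the decay in $\rho_s$ by a
Combes--Thomas argument \cite{CT73} in which $u$ and $Z_{\tau p}u$ carry opposite weights.
The lower bound in Theorem \ref{thm:sharp} comes from the Ohsawa--Takegoshi theorem.

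We have not optimized the powers of $L$ and $1+E$. Nor do we claim that $E$ is sharp for an
individual polynomial. For $p=|z|^2$, Mehler's formula shows that the coefficient of
$|z-w|^2/s$ cannot be increased, but it also shows further decay in $|z-w|$ for large $s$.
Section \ref{sec:action} proves that the action is the exact exponent for bounds that use only a
lower bound on the Laplacian of the weight.

\section{Notation and Definitions}

\subsection{Operators on $\C$}
For a smooth real function $\vp$, define $Z=Z_\vp$, $\Zb=\Zb_\vp$ and $\Box=\Box_\vp$ as above, with
$\vp$ in place of $\tau p$, and put $b=\vp_{z\z}$. We write $\|\cdot\|$ for the norm of $L^2(\C)$.
The operators $Z$ and $\Zb$ have their maximal domains, and $C_c^\infty$ is a core for both, by
truncation and mollification. Thus $\Box=Z^*Z$ is self-adjoint. Its heat kernel $H=H_\vp$ is
smooth by elliptic regularity, and $H(s,z,w)=\overline{H(s,w,z)}$.

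Let $q\in W^{2,4}_{\rm loc}$ be real and let $v$ be Lipschitz with compact support. Integration by
parts and the diamagnetic inequality give
\begin{equation}\label{eq:horm}
\|Z_qv\|^2-\|\Zb_qv\|^2=2\int q_{z\z}|v|^2,\qquad
\|Z_qv\|^2+\|\Zb_qv\|^2\ge\tfrac12\big\|\nabla|v|\big\|^2 .
\end{equation}
If $q=\vp-h$, then
\begin{equation}\label{eq:conj}
Z_q(e^{-h}u)=e^{-h}Zu,\qquad \Zb_q(e^hu)=e^h\Zb u .
\end{equation}

\subsection{Size functions}
When $\vp=\tau p$, constants depend only on $d$ and the number of derivatives, unless we say
otherwise. Let $\Lambda(z,r)=r^2\max_{|\zeta-z|\le r}|b(\zeta)|$. Norms on polynomials of degree
at most $d-2$ are equivalent. Hence $|\nabla^jb|\le C\Lambda(z,r)r^{-2-j}$ on $D(z,r)$, and
\[
K^2\Lambda(z,r)\le\Lambda(z,Kr)\le CK^d\Lambda(z,r)\qquad(K\ge1).
\]
Take $K=1+|\zeta-z|/\mu(z)$ and $r=K\mu(z)$. Since
$D(z,\mu(z))\subset D(\zeta,r)\subset D(z,2r)$, we have $K^2\le\Lambda(\zeta,r)\le CK^d$.
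It follows that $\mu$ and $\ell$ are $1$-Lipschitz and that
\begin{equation}\label{eq:growth}
\begin{gathered}
cK^{1-d/2}\le\frac{\mu(\zeta)}{\mu(z)}\le CK^{1-2/d},\\
\ell(\zeta)\ge cK^{1-d/2}\ell(z),\qquad L(\zeta)\le L(z)+C\log(2K).
\end{gathered}
\end{equation}

\subsection{A local estimate}
Let $\vp$ be smooth, and fix $s>0$ and a continuous $h\ge0$. Call $r\in(0,\sqrt s]$
\emph{$k$-admissible at $z$} if on $D(z,r)$
\[
h\le h(z)+1,\qquad b\ge-r^{-2},
\]
and, in case $k\ge1$, also $|\nabla^jb|\le r^{-2-j}$ for $0\le j\le k$. All small radii are admissible.

\begin{lem}\label{lem:local}
Let $r$ be $|\alpha|$-admissible at $z$, and let $u$ be smooth on $D=D(z,r)$. Then
\begin{equation}\label{eq:ell}
|Y^\alpha u(z)|\le \frac C{r^{1+|\alpha|}}\sum_{j=0}^{|\alpha|+1}r^{2j}\|\Box^ju\|_{L^2(D)}.
\end{equation}
Suppose also that $u$ is smooth on $\C$, that $\psi$ is Lipschitz with $|\psi-\psi(z)|\le3$ on $D$, and that
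\[
\|e^\psi\Box^ju\|\le Ms^{-j}\quad(0\le j\le|\alpha|+1),\qquad
\big\|\nabla(e^{\psi-h}|u|)\big\|\le Ms^{-1/2}.
\]
Then
\[
|Y^\alpha u(z)|\le CMs^{-1/2}r^{-|\alpha|}\big(\log(2s/r^2)\big)^{1/2}e^{h(z)-\psi(z)}.
\]
The constants depend only on $|\alpha|$.
\end{lem}

\begin{proof}
For \eqref{eq:ell}, rescale so that $D=D(0,1)$, and let $k=|\alpha|$. If $k=0$, Kato's inequality
gives $\frac14\triangle|u|\ge b|u|-|\Box u|\ge-|u|-|\Box u|$, and we apply the local bound for
subsolutions \cite[Theorem 8.17]{GT}. If $k\ge1$, write $\vp=\vp_0+\Rre F$ on $D(0,\frac34)$, where $F$ is
holomorphic and $\vp_0$ is the Newtonian potential of a cutoff of $\triangle\vp$. Then $\vp_0$ is
bounded in $C^{k+1}$, and conjugation by $e^{i\Imm F}$ replaces $\vp$ by $\vp_0$. Iterated interior
estimates bound the $W^{k+2,2}(D(0,\frac12))$ norm of $e^{-i\Imm F}u$ by the sum in \eqref{eq:ell}.
Sobolev embedding gives \eqref{eq:ell}.

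Next, every $g\in W^{1,2}(\C)$ satisfies
\[
r^{-2}\int_D|g|^2\le C\log(2s/r^2)\big(\|\nabla g\|^2+s^{-1}\|g\|^2\big).
\]
Indeed, split $\hat g$ at $|\xi|=1/r$. The low frequencies are bounded in $L^\infty$ by Cauchy--Schwarz, and
the high frequencies have $L^2$ norm at most $r\|\nabla g\|$. With $g=e^{\psi-h}|u|$, this controls
the term $j=0$ of \eqref{eq:ell}. For $j\ge1$, use $r^{2j-1}s^{-j}\le s^{-1/2}$.
\end{proof}

\section{The Heat Semigroup for an Arbitrary Weight}\label{sec:general}

\begin{thm}\label{thm:general}
Let $\vp$ be smooth and real, and let $s>0$. Suppose that $0\le h\in W^{2,4}_{\rm loc}$ and
$0\le W\in C(\C)$ satisfy
\begin{equation}\label{eq:hyp}
h_{z\z}\le b+\frac{e^{2h}}s,\qquad \int W|u|^2\le\|Zu\|^2+\frac1s\|u\|^2\quad(u\in C_c^\infty).
\end{equation}
Let $r_z$ be $|\alpha|$-admissible at $z$ and let $r_w$ be $|\beta|$-admissible at $w$. For $x=z,w$, assume
that $W\le r_x^{-2}$ on $D(x,r_x)$, and put $L_x=\log(2s/r_x^2)$. Then, with $A=\cA_W(s,z,w)$,
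\[
\Big|\DD H_\vp(s,z,w)\Big|\le
C\,\frac{(L_zL_w)^{1/2}(1+A)^N}{s^{n+1}r_z^{|\alpha|}r_w^{|\beta|}}\,e^{h(z)+h(w)-A},
\]
where $C$ and $N$ depend only on $n$, $|\alpha|$ and $|\beta|$.
\end{thm}

\begin{proof}
Put $a=1+A$, $\lam=a/s$, $\eta=1/(2a)$, $\delta=s/(4a)$ and $t_1=s-2\delta$. We factor the
semigroup as $e^{-\delta\Box}e^{-t_1\Box}e^{-\delta\Box}$. By \eqref{eq:horm}, \eqref{eq:conj},
\eqref{eq:hyp} and density,
\begin{equation}\label{eq:grad}
\tfrac14\big\|\nabla(e^{-h}|g|)\big\|^2\le\|Zg\|^2+s^{-1}\|g\|^2\qquad(g\in\Dom Z).
\end{equation}

\emph{Step 1: the outer factors.} Let $\psi$ be real, bounded and Lipschitz, with
\begin{equation}\label{eq:psi}
|\psi_z|^2\le(1-\eta)(W+\lam).
\end{equation}
We claim that
\begin{equation}\label{eq:end}
|Y^\alpha\Box^ne^{-\delta\Box}f(z)|\le
Ca^NL_z^{1/2}s^{-n-1/2}r_z^{-|\alpha|}e^{h(z)-\psi(z)}\|e^\psi f\|.
\end{equation}
The operator $T=e^\psi\Box e^{-\psi}$ satisfies $(Tg,g)=(Zg-\psi_zg,Zg+\psi_zg)$. By
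\eqref{eq:hyp} and \eqref{eq:psi}, $\|\psi_zg\|^2\le(1-\eta)\|Zg\|^2+2\lam\|g\|^2$. Hence
\begin{equation}\label{eq:sect}
\begin{gathered}
\Rre(Tg,g)\ge\eta\|Zg\|^2-2\lam\|g\|^2,\\ |\Imm(Tg,g)|\le2\|Zg\|^2+2\lam\|g\|^2.
\end{gathered}
\end{equation}
So $T+3\lam$ is sectorial, and $e^{-t(T+3\lam)}$ is a contraction for $|\arg t|<\arctan(\eta/2)$.
Cauchy's estimate on $|t-\delta|\le\eta\delta/4$ gives $\|T^je^{-\delta T}\|\le C_j(a^2/s)^j$.

Let $u=\Box^ne^{-\delta\Box}f$. The last bound, together with \eqref{eq:sect} and \eqref{eq:grad} for
$g=e^\psi u$, gives the norm hypotheses of Lemma \ref{lem:local} with $M=Ca^Ns^{-n}\|e^\psi f\|$.
Also $|\nabla\psi|\le2\sqrt{2a}/r_z$ on $D(z,r_z)$. The lemma with radius $r_z/\sqrt a$ proves \eqref{eq:end}.

\emph{Step 2: the weight.} For $t\ge0$, define
\[
\Psi(t,\zeta)=\inf_{t'>t}\big\{\cA_W(t',\zeta,w)+\lam(t'-t)\big\}.
\]
Then $\Psi\ge0$, $\Psi(0,w)=0$ and $\Psi(t,\zeta)\ge2\sqrt\lam\,|\zeta-w|-\lam t$. By the definition,
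and by appending a segment to a path, we have for $\ep>0$
\[
\Psi(t,\zeta')-\lam\ep\le\Psi(t+\ep,\zeta')\le
\Psi(t,\zeta)+\frac{|\zeta'-\zeta|^2}\ep+\ep\max_{[\zeta,\zeta']}W.
\]
Thus $\Psi$ is locally Lipschitz. Optimizing in $\ep$ gives $\frac14|\nabla\Psi|^2\le W+\lam$ for each $t$.
Taking $\zeta'-\zeta=\frac\ep2\nabla\Psi$ at a point of differentiability gives
$\Psi_t+\frac14|\nabla\Psi|^2\le W$.

Reparametrizing paths shows that $\cA_W(t',z,w)\ge A\min\{t'/s,s/t'\}$. For $t_1<t'\le s$ this is at least
$A-\frac12$, and for $t'>s$ it is at least $A-\lam(t'-s)$. Therefore $\Psi(t_1,z)\ge A-\frac12$.

Set $\psi=(1-\eta)\min\{\Psi,A\}$. This function is bounded and Lipschitz on $[0,t_1]\times\C$, it satisfies
\eqref{eq:psi} for each $t$, and
\[
\psi_t+|\psi_z|^2\le W,\qquad\psi(0,w)=0,\qquad\psi(t_1,z)\ge A-1.
\]

\emph{Step 3: the middle factor.} If $g(t)=e^{\psi(t,\cdot)}e^{-t\Box}f$, then for almost every $t$
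\[
\frac d{dt}\|g\|^2=2\int(\psi_t+|\psi_z|^2)|g|^2-2\|Zg\|^2\le\frac2s\|g\|^2.
\]
Hence $\|g(t_1)\|\le e\|g(0)\|$. Take $f=Y_w^\beta H(\delta,\cdot,w)$, which represents the functional
$u\mapsto Y^\beta e^{-\delta\Box}u(w)$. Applying \eqref{eq:end} at $w$, with $n=0$ and the weight
$-\psi(0,\cdot)$, we get by duality
\[
\|g(0)\|\le Ca^NL_w^{1/2}s^{-1/2}r_w^{-|\beta|}e^{h(w)}.
\]
The derivative to be estimated equals $(-1)^nY^\alpha\Box^ne^{-\delta\Box}e^{-t_1\Box}f(z)$.
We finish by applying \eqref{eq:end} at $z$ with the weight $\psi(t_1,\cdot)$.
\end{proof}

\section{Properties of the Obstacle Function}\label{sec:obst}

In Sections \ref{sec:obst}--\ref{sec:lower}, $\vp=\tau p$.

\begin{lem}\label{lem:h}
Problem \eqref{eq:obst} has a unique solution $h=h_s$. It is nondecreasing in $s$, and
\begin{equation}\label{eq:hbounds}
e^{2h}\le\frac{2s}{\ell^2},\qquad h\le L,\qquad|h_{z\z}|\le\frac3{\ell^2},\qquad
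|\nabla h|\le\frac{CL}\ell .
\end{equation}
If $g\ge0$ and $\vp-g$ is subharmonic, then $h\le g$.
\end{lem}

\begin{proof}
Let $h$ solve \eqref{eq:obst} near the closure of $D(z,r)$, where $r=\ell(z)$. On this disc put
\[
B(\zeta)=\log\frac{r\sqrt{2s}}{r^2-|\zeta-z|^2}>0.
\]
Then $e^{2B}/s=2B_{z\z}$ and $B_{z\z}\ge r^{-2}\ge-b$, so $B_{z\z}\le b+e^{2B}/s$. Thus $h-B$ is
subharmonic on the relatively compact set $\{h>B\}$, which must be empty. This proves the first two bounds in
\eqref{eq:hbounds}. The third follows because $h_{z\z}=0$ a.e.\ on $\{h=0\}$. The fourth is the
interior gradient estimate on $D(z,r/2)$.

On a large disc, minimize $\int(\frac18|\nabla h|^2+bh+\frac1{2s}e^{2h})$ over
$0\le h\in W^{1,2}_0$. Truncation shows that the minimizer is bounded. It therefore solves a
classical obstacle problem with bounded right side, and so it lies in $W^{2,4}$
\cite[Chapter IV]{KS}. By \eqref{eq:hbounds}, a subsequence of these minimizers converges to a solution on
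$\C$ as the discs expand.

Now let $g\ge0$, and suppose that either $\vp-g$ is subharmonic, or $g\in W^{2,4}_{\rm loc}$ and
$g_{z\z}\le b+e^{2g}/s$. Assume that $h-g>\delta>0$ somewhere. Since $h$ grows at most logarithmically,
$h-g-\ep|z|^2$ attains a maximum larger than $\delta$ when $\ep$ is small. Near the maximum point
$h>0$, and $(h-g)_{z\z}$ is at least $1/s$ in the first case and $2\delta/s$ in the second. For small $\ep$ this
contradicts the maximum principle. Hence $h\le g$. The second case gives uniqueness and
monotonicity in $s$.
\end{proof}

Put
\[
q=\vp-h,\qquad V=|b|\,\mathbf 1_{\{h=0\}}+\frac{e^{2h}}s .
\]
On $\{h>0\}$ we have $q_{z\z}=-V$. Almost everywhere on $\{h=0\}$ we have $q_{z\z}=b\ge-1/s$. Hence
\begin{equation}\label{eq:V}
|q_{z\z}|\le V,\qquad V\le q_{z\z}+\frac{3e^{2h}}s,\qquad V\le-q_{z\z}+\frac{3e^{-2h}}{\ell^2}.
\end{equation}
The next lemma says that $h$ is too small to cancel $b$ on most of a large disc.

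\begin{lem}\label{lem:thick}
There are $K_0\ge1$ and $c_1>0$ such that, if $t=\Lambda(z,R)\ge K_0\,\omega(z)$, then
$V\ge c_1t/R^2$ on a set $S\subset D(z,R)$ with $|S|\ge c_1R^2$.
\end{lem}

\begin{proof}
Let $D=D(z,R)$ and $B=t/R^2=\sup_D|b|$. Note that $\mu(z)\le R\le\sqrt t\,\mu(z)$. For $\zeta\in D$ we have
$1\le t\le\Lambda(\zeta,2R)\le Ct$, so
\begin{equation}\label{eq:onD}
\mu(\zeta)\le2\sqrt t\,\mu(z),\qquad \mu(\zeta)^{-2}\le CB\le Ct\,\mu(z)^{-2}.
\end{equation}
If $B\le1/s$, take $S=D$. Otherwise \eqref{eq:hbounds} and \eqref{eq:onD} give $V\le CB$ and
$h\le\omega(z)+\log(Ct)$ on $D$. Let $\chi\in C_c^\infty(D)$ be a standard cutoff, equal to $1$ on
$D(z,R/2)$. We test $q_{z\z}$ against $\chi b$:
\[
B\int_DV\ge\int\chi b\,q_{z\z}=\int\chi b^2-\int h\,(\chi b)_{z\z}
\ge B\Big(ct-C\sup_Dh\Big).
\]
If $K_0$ is large, then $\int_DV\ge\frac c2t=\frac c2BR^2$. Since $V\le CB$ on $D$, the lemma follows.
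\end{proof}

\begin{prop}\label{prop:hardy}
If $v$ is Lipschitz with compact support, then
\begin{align}
\big\|\nabla|v|\big\|^2+\int\frac{|v|^2}{\omega\ell^2}&\le C\big(\|Z_qv\|^2+s^{-1}\|e^hv\|^2\big),\label{eq:H1}\\
\int\frac{|v|^2}{\omega\ell^2}&\le C\big(\|\Zb_qv\|^2+\|e^{-h}v/\ell\|^2\big).\label{eq:H2}
\end{align}
\end{prop}

\begin{proof}
For each $z$, let $D=D(z,R)$ with $\Lambda(z,R)=K_0\omega(z)$. Lemma \ref{lem:thick} and
Poincar\'e's inequality give
\[
R^{-2}\int_D|v|^2\le C\int_D\big(|\nabla|v||^2+V|v|^2\big).
\]
For $\zeta\in D$, \eqref{eq:onD} gives $\omega(z)\le\omega(\zeta)+\log(4K_0\omega(z))$, so
$\omega(z)\le C\omega(\zeta)$. By \eqref{eq:onD} again, $\omega^{-1}\mu^{-2}\le CR^{-2}$ on $D$.
Sum over a Besicovitch cover of the support of $v$. Since also $V\ge1/s$, we obtain
\[
\int\frac{|v|^2}{\omega\ell^2}\le C\int\big(|\nabla|v||^2+V|v|^2\big).
\]
Both assertions now follow from \eqref{eq:horm} and \eqref{eq:V}.
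\end{proof}

\section{Estimates on $\DD H_{\tau p}(s,z,w)$}\label{sec:est}

Inequality \eqref{eq:H1} loses a factor $e^{-h}$, while \eqref{eq:H2} gains a factor $e^h$. These
cancel in the product of $u$ and $Zu$, and this is what gives the decay in $\rho_s$.

\begin{prop}\label{prop:res}
Let $c_0$ be sufficiently small, and let $\psi$ be real, bounded and Lipschitz, with
$|\nabla\psi|\le c_0/(\mu L^{d^2})$. Then for $u\in\Dom Z$,
\begin{equation}\label{eq:wgrad}
\big\|\nabla(e^{\psi-h}|u|)\big\|\le C\big(\|e^\psi Zu\|+s^{-1/2}\|e^\psi u\|\big).
\end{equation}
If $|\lam|\ge1/s$, $|\arg\lam|\le\frac{3\pi}4$ and $u=(\Box+\lam)^{-1}f$, then
\begin{equation}\label{eq:res}
|\lam|\,\|e^\psi u\|+|\lam|^{1/2}\|e^\psi Zu\|\le C\|e^\psi f\|.
\end{equation}
\end{prop}

\begin{proof}
Put $R=\ell\sqrt L$, so that $R^{-2}\le\omega^{-1}\ell^{-2}$ and $|\nabla\psi|\le c_0/R$. Put
$X=\|e^\psi Zu\|+s^{-1/2}\|e^\psi u\|$. For $u\in C^\infty_c$, apply \eqref{eq:H1} to
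$x=e^{\psi-h}u$. We have $Z_qx=e^{\psi-h}Zu+\psi_zx$, and the last term can be absorbed. Thus
\begin{equation}\label{eq:x}
\big\|\nabla|x|\big\|+\|x/R\|\le CX.
\end{equation}
By density this holds on $\Dom Z$, which proves \eqref{eq:wgrad}.

We next replace $\ell$ by a slowly varying minorant. Let $\dist$ be the distance in the metric
$|d\zeta|/R$, and for a small $\ep>0$ set
\[
m(z)=\inf_\zeta\ \ell(\zeta)e^{\ep\dist(z,\zeta)}.
\]
If $K=1+|\zeta-z|/\mu(z)$, then \eqref{eq:growth} gives $R(\zeta)\le C\mu(z)L(z)^{1/2}K^{1-1/d}$.
Integrating along paths, we get $K^{1/d}\le CL(z)^{1/2}(1+\dist(z,\zeta))$. Since
$\ell(\zeta)\ge cK^{-d/2}\ell(z)$, it follows that
\begin{equation}\label{eq:m}
c_\ep L^{-d^2/4}\ell\le m\le\ell,\qquad|\nabla\log m|\le\ep/R.
\end{equation}
For $v\in C_c^\infty$, apply \eqref{eq:H2} to $y=me^{\psi+h}v$. We have
\[
\Zb_qy=me^{\psi+h}\Zb v+(\psi+\log m)_{\z}\,y,\qquad me^h\le\sqrt{2s}.
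\]
Fix $\ep$ so small that the term containing $y$ is absorbed whenever $c_0\le\ep$. Then, by density,
\begin{equation}\label{eq:y}
\|y/R\|\le C\big(\sqrt s\,\|e^\psi\Zb v\|+\|e^\psi v\|\big)\qquad(v\in\Dom\Zb).
\end{equation}

The hypothesis on $\psi$ persists when $s$ decreases, so in proving \eqref{eq:res} we may assume
$|\lam|=1/s$. Take $v=Zu$, so that $\Zb v=\lam u-f$, and put $F=\sqrt s\,\|e^\psi f\|$.
By \eqref{eq:m}, $|\nabla\psi|\le Cc_0m/R^2$. Hence \eqref{eq:x} and \eqref{eq:y} give
\[
\int|\nabla\psi|e^{2\psi}|u||Zu|\le Cc_0\int\frac{|x||y|}{R^2}\le Cc_0X(X+F).
\]
On the other hand,
\[
(f,e^{2\psi}u)=\|e^\psi Zu\|^2+\lam\|e^\psi u\|^2+(Zu,2\psi_ze^{2\psi}u).
\]
Because $|\arg\lam|\le\frac{3\pi}4$, the sum of the first two terms on the right has modulus at
least $cX^2$. Thus $cX^2\le XF+Cc_0X(X+F)$. For small $c_0$ we get $X\le CF$, which is \eqref{eq:res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
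By \eqref{eq:H1} with $v=e^{-h}u$, the pair $(h_s,W)$ satisfies \eqref{eq:hyp} if $c_0$ is small. By
\eqref{eq:hbounds}, the radii $r_x=c\,\ell(x)/L(x)$ meet the conditions of Theorem \ref{thm:general}.
That theorem gives the estimate when $E=\cA_W(s,z,w)$.

For the other case, let $\psi=c_0\min\{\rho_s(\cdot,w),\rho_s(z,w)\}$. By \eqref{eq:growth}, $\psi$ is
constant outside a compact set, so Proposition \ref{prop:res} applies to $\pm\psi$. Write
\[
\Box^je^{-s\Box/2}=\frac1{2\pi i}\int_\Gamma(-\lam)^je^{s\lam/2}(\Box+\lam)^{-1}\,d\lam,
\]
where $\Gamma$ bounds $\{|\lam|>1/s,\ |\arg\lam|<\frac{3\pi}4\}$. Then \eqref{eq:res} gives
\[
\|e^{\pm\psi}\Box^je^{-s\Box/2}f\|+\sqrt s\,\|e^{\pm\psi}Z\Box^je^{-s\Box/2}f\|
\le C_js^{-j}\|e^{\pm\psi}f\|.
\]
By \eqref{eq:wgrad} and Lemma \ref{lem:local}, estimate \eqref{eq:end} holds for $\pm\psi$, with $s/2$ in
place of $\delta$ and without the factor $a^N$. Use it at $w$ with $-\psi$ to bound
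$\|e^\psi Y_w^\beta H(s/2,\cdot,w)\|$, and then at $z$ with $\psi$. Since
$\psi(z)-\psi(w)=c_0\rho_s(z,w)$, the proof is complete.
\end{proof}

\section{Lower Bounds and Long Time Behavior}\label{sec:lower}

We use the Ohsawa--Takegoshi theorem \cite{OT87,Oh88} in the following form. If $\Psi$ is
subharmonic on an open set $\Omega\subset\C$, $0\in\Omega$ and $\Psi(0)>-\infty$, then there is a holomorphic $f$ on
$\Omega$ with $f(0)=1$ and
\[
\int_\Omega\frac{|f|^2e^{-2\Psi}}{(1+|\zeta|^2)^2}\le Ce^{-2\Psi(0)},
\]
where $C$ is an absolute constant.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bound follows from Theorem \ref{thm:main}, since $h_s$ and $L$ are nondecreasing in $s$.

Let $G$ be the supremum. The classical short time asymptotics give $G\ge1/\pi$, so we may assume
$h(z)\ge3$. After a translation and a dilation, $z=0$ and $\mu(0)=1$. Then $s\ge1$ by
\eqref{eq:hbounds}. Write $L_0=L(0)$. We first construct a function of small energy that is large at $0$.

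Apply Lemma \ref{lem:thick} at $0$ with $t=K\omega(0)$, where $K=\max\{K_0,\pi d/c_1^2\}$. Then
$1\le R\le C\sqrt{L_0}$. The potential
\[
P(\zeta)=\frac{2d}{|S|}\int_S\log|\zeta-\xi|\,d\xi
\]
satisfies $P_{z\z}=\pi d\,\mathbf 1_S/|S|\le V$. Since $S\subset D(0,R)$ and $|S|\ge c_1R^2$, we also have
\[
P(0)\le2d\log R,\qquad P(\zeta)\ge2d\log(R+|\zeta|)-C.
\]
On $\Omega=\{h>0\}$ we have $(h-\vp)_{z\z}=V$, so $\Psi=h-\vp-P$ is subharmonic there. We obtain a
holomorphic $f$ on $\Omega$ such that, after multiplication by a constant, $F=|f|e^{\vp-h}$ satisfies
\[
F(0)=1,\qquad\int_\Omega F^2(1+|\zeta|)^{4d-4}\le CL_0^{2d}.
\]
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put
$u=\chi(h)\bar fe^\vp$, extended by zero to $\C$. Then $Zu=\chi'(h)h_z\bar fe^\vp$. By \eqref{eq:hbounds}
and \eqref{eq:growth},
\[
|Zu|^2+s^{-1}|u|^2\le CL^2\ell^{-2}F^2\le CL_0^2(1+|\zeta|)^dF^2 .
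\]
Since $d\le4d-4$, we conclude that
\[
\|Zu\|^2+s^{-1}\|u\|^2\le CL_0^{2d+2},\qquad|u(0)|=e^{h(0)}.
\]

Let $r=c/L_0$. On $D(0,r)$ we have $h\ge2$, so $u$ is smooth and $\Box u=0$ there. By the spectral theorem,
$v=u-e^{-r^2\Box}u$ satisfies $\|v\|\le r\|Zu\|$ and $\|\Box v\|_{L^2(D(0,r))}\le r^{-1}\|Zu\|$.
So \eqref{eq:ell} gives $|v(0)|\le C\|Zu\|$. Next, Cauchy--Schwarz for the form of $\Box+1/s$ gives
\[
|e^{-r^2\Box}u(0)|^2\le\big(\|Zu\|^2+s^{-1}\|u\|^2\big)\int_0^\infty e^{-t/s}H(t+2r^2,0,0)\,dt.
\]
As $H(t,0,0)$ is nonincreasing, $H(t,0,0)\le G(1/t+1/s)$ for all $t$. The integral is therefore at most
$CGL_0$. Altogether $e^{2h(0)}\le CL_0^{2d+3}G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Suppose that $\vp-g$ is subharmonic and $0\le g\le M$; in this paragraph constants may depend on $M$.
Lemma \ref{lem:h} gives $h_s\le M$, so $W\ge c\mu^{-2}$ and $E\ge A$. Let $\gamma$ be a path from $w$ to $z$
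with action $J$ for the potential $c\mu^{-2}$, and let $K=1+\max|\gamma-z|/\mu(z)$. By \eqref{eq:growth},
\[
J\ge c'\int\frac{|\gamma'|}{\mu(\gamma)}\ge c''(K^{2/d}-1),\qquad
J\ge c'\frac s{\mu(z)^2}K^{4/d-2}.
\]
Eliminating $K$ gives $s/\mu(z)^2\le C(1+A)^{d-1}$, and likewise at $w$. So the factors $L$ and
$\sqrt s/\ell$ in Theorem \ref{thm:main} are bounded by powers of $1+A$. This proves that (b) implies (c).
When $\vp$ is subharmonic we can take $M=0$. Clearly (c) implies (a).

Now assume (a), and let constants depend on the supremum there. We show that $h_s(z)$ is bounded in $s$ and
$z$. Since (a) is invariant under translations and dilations, assume $z=0$ and $\mu(0)=1$. For large $s$,
Theorem \ref{thm:sharp} and \eqref{eq:growth} give
\[
e^{2h_s}\le e^{2h_{s^2}}\le C(\log s)^N\qquad\text{on }D(0,s^{1/4}).
\]
Let $g=h_{s^2}-h_s\ge0$. Where $g>0$ we have $h_{s^2}>0$, and $g_{z\z}=0$ a.e.\ elsewhere. So
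$g_{z\z}\ge-e^{2h_s}/s\ge-s^{-3/4}$ on this disc.

Let $\log s\le R\le\frac12s^{1/4}$. Since $\Lambda(0,R)\ge R^2$, Lemma \ref{lem:thick} applies at time
$s^2$, and $V\ge c_1$ on the resulting set $S$. As $e^{2h_{s^2}}/s^2<c_1$, we must have $h_{s^2}=0$ on $S$,
and hence $g=0$ on $S$. Put $M(R)=\max_{|\zeta|\le R}g$. The weak Harnack inequality for the
nonnegative superharmonic function $M(2R)-g+s^{-3/4}(4R^2-|\zeta|^2)$ on $D(0,2R)$ gives
\[
M(R)\le\theta M(2R)+Cs^{-1/4},
\]
with $\theta<1$ depending only on $d$. Iterating over dyadic $R$, we find
$h_{s^2}(0)-h_s(0)\le Cs^{-c}$. Summing along $s_0,s_0^2,s_0^4,\dots$ bounds $\sup_sh_s(0)$.

Thus $h_s$ increases to a bounded function $h_\infty$. For a large $C$, the functions $\vp-h_s+C|z|^2/s$ are
subharmonic and decrease to $\vp-h_\infty$. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:long}]
If $U$ and $U'$ are two solutions, then $(U-U')_+$ is bounded and subharmonic on $\C$, hence constant. Were
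this constant positive, $U-p_d$ would be harmonic on $\C$. Then $U$ would be a bounded polynomial and $p_d$ would
be harmonic, which is false. This proves uniqueness. If $d$ is odd, $1-U(-\zeta)$ is also a solution, so
$\kappa=\frac12$.

Let $\sigma=\frac12\log s$, $\lam=(\sigma/\tau)^{1/d}$ and $U_s(\zeta)=\sigma^{-1}h_s(\lam\zeta)$.
On compact sets, $\sigma^{-1}\lam^2b(\lam\zeta)\to(p_d)_{z\z}$ and $\ell(\lam\zeta)^{-2}=O(\lam^{d-2})$.
By \eqref{eq:hbounds}, $0\le U_s\le1+o(1)$ and $\triangle U_s=O(1)$ there. The last term in \eqref{eq:obst}
becomes $\sigma^{-1}\lam^2e^{2\sigma(U_s-1)}$, which tends to zero wherever $U_s$ stays below a constant less than $1$.
So every locally uniform subsequential limit of $U_s$ is a solution. Hence $U$ exists,
$U\in W^{2,4}_{\rm loc}$, and $h_s(z)/\sigma\to\kappa$ for each $z$. By Theorem \ref{thm:sharp},
\[
G(s):=\sup_{t\le s}tH(t,z,z)=s^{\kappa+o(1)}.
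\]
This gives the upper bounds. If $\kappa>0$ and $\ep>0$, then $G(s^{1+\ep})>G(s)$ for large $s$. By the
monotonicity of $H(\cdot,z,z)$, we then have $G(s^{1+\ep})\le s^{1+\ep}H(s,z,z)$. Letting $\ep\to0$ gives the lower bound.

Finally, put $U^\sigma=\sigma U(\sigma^{-1/d}\,\cdot)$. If $v\le p_d$ is subharmonic and not identically
$-\infty$, the uniqueness argument applied to $(U^\sigma-p_d+v)_+$ gives $U^\sigma\le p_d-v$ for every $\sigma$.
Hence $\kappa=0$. Conversely, suppose $\kappa=0$. Then $U^\sigma\ge0$, $U^\sigma(0)=0$ and
$|\triangle U^\sigma|\le|\triangle p_d|$. By Harnack's inequality, a subsequence converges locally uniformly as
$\sigma\to\infty$ to some $g\ge0$, and $p_d-g$ is a subharmonic minorant of $p_d$.
\end{proof}

\section{Sharpness of the Action}\label{sec:action}

Let $p$ be a subharmonic, nonharmonic polynomial, and now put $W=2p_{z\z}$. By \eqref{eq:horm},
Theorem \ref{thm:general} applies with this $W$ and $h=0$ to every smooth $\vp$ with
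$\triangle\vp\ge\triangle p$. The resulting bound for $|H_\vp|$ has exponent $\cA_W$ and does not depend on $\vp$.
Let $K_W$ be the heat kernel of $\mathcal L=-\frac14\triangle+W$.

\begin{thm}\label{thm:action}
Fix $s>0$, and let $F$ be continuous on $\C\times\C$. If $|H_{p+\tilde p}(s,z,w)|\le F(z,w)$ for all $z,w$ and all
subharmonic polynomials $\tilde p$, then $F(z,w)\ge K_W(s,z,w)$.
\end{thm}

For $p=|z|^2$ we have exactly $K_W=\frac1{\pi s}e^{-\cA_W}$. In general,
$-\log K_{\tau W}$ and $\cA_{\tau W}$, evaluated at $(s/\sqrt\tau,z,w)$, differ by $o(\sqrt\tau)$ as
$\tau\to\infty$ (see \cite{Si84}), and the latter equals $\sqrt\tau\cA_W(s,z,w)$.
So the exponent in Theorem \ref{thm:general} cannot be improved. The proof cancels the magnetic field with
many nearly integral point fluxes. That integral fluxes can be gauged away is the Aharonov--Bohm mechanism,
used for $\bar\partial$ in \cite{CF05}.

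\begin{proof}
For each $k$ we find a subharmonic polynomial $\tilde p$, a holomorphic polynomial $P$, and a smooth $\chi$
vanishing near the zeros of $P$, such that $\nu=|P|e^{-p-\tilde p}$ satisfies
\begin{equation}\label{eq:four}
\|\nu-1\|_{L^2}+\|\chi/\nu-1\|_{L^2}+\|\nabla\chi/\nu\|_{L^{4/3}}
+\|\nu\sqrt{\triangle\tilde p}\|_{L^2}<1/k,
\end{equation}
with norms taken over $D(0,k)$.

Divide $Q=[-2k,2k]^2$ into squares $Q_j$ of side $\delta$ and center $a_j$. Put
\[
\alpha_j=\frac1{2\pi}\int_{Q_j}\triangle p,\qquad
g_0(\zeta)=\frac1{2\pi}\int_Q\log|\zeta-\xi|\,\triangle p(\xi)\,d\xi,
\]
and $g=g_0-\sum_j\alpha_j\log|\zeta-a_j|$. Here $0<\alpha_j\le C\delta^2$, with $C$ depending on $p$ and $k$.
If $\zeta\in Q_i$, a square $Q_j\ne Q_i$ contributes $O(\delta^3/|\zeta-a_j|)$ to $g(\zeta)$. Therefore
$|g(\zeta)|\le C\delta+\alpha_i\log(\delta/|\zeta-a_i|)$, and $e^{\pm g}\to1$ in $L^2(Q)$ as $\delta\to0$.
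Fix $\delta$ so that $\|e^{\pm g}-1\|_{L^2(Q)}<1/(4k)$ and all $\alpha_j<\frac12$.

For the moment take
\[
\tilde p=g_0-p+\tfrac12\sum_j(1-\alpha_j)\log(|\zeta-a_j|^2+\ep^2),\qquad P=\prod_j(\zeta-a_j).
\]
This $\tilde p$ is smooth and subharmonic inside $Q$. Let $\chi$ be a standard cutoff, equal to $0$ on the discs
$D(a_j,\ep)$ and to $1$ off the discs $D(a_j,2\ep)$. We have $\nu\le e^{-g}$, and $1/\nu\le Ce^g$ on the
support of $\chi$. As $\ep\to0$, it follows that $\nu\to e^{-g}$ and $\chi/\nu\to e^g$ in $L^2$. The third term of
\eqref{eq:four} is $O(\sum_j\ep^{1/2-\alpha_j})$. The fourth tends to zero, because $e^{-2g}$ is continuous and
vanishes at each $a_j$. So \eqref{eq:four} holds for small $\ep$.

We may now replace $\tilde p$ by a subharmonic polynomial that is close to it in $C^2(\overline{D(0,k)})$.
To find one, approximate $(\triangle\tilde p)^{1/2}$ in $C^1$, on a slightly larger disc, by a real polynomial $T$,
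and solve $\triangle p_1=T^2$ in polynomials. By the Schauder estimates, $\tilde p-p_1$ is $C^2$-close to a
harmonic function, and we add a Taylor polynomial of that function to $p_1$.

Let $\vp=p+\tilde p$ and $\theta=P/|P|$. Fix $v\in C_c^\infty$, take $k$ large, and put
\[
u=Pe^{-\vp}v=\theta\nu v,\qquad\Phi=\chi e^\vp\bar P^{-1}v_{\z}=\theta\chi\nu^{-1}v_{\z}.
\]
Then $\Zb u=\theta\nu v_{\z}$ and $Z\Phi=\theta\nu^{-1}(\chi v_{z\z}+\chi_zv_{\z})$. Since
$\Box=-Z\Zb+W+2\tilde p_{z\z}$,
\begin{align*}
(\Box+1)u-\theta(\mathcal L+1)v={}&-Z(\Zb u-\Phi)+2\tilde p_{z\z}u+\theta(W+1)(\nu-1)v\\
&-\theta(\chi/\nu-1)v_{z\z}-\theta\nu^{-1}\chi_zv_{\z}.
\end{align*}
For $\phi\in C_c^\infty$, \eqref{eq:horm} and Sobolev embedding bound $\|\Zb\phi\|$,
$\|\phi\sqrt{\triangle\tilde p}\|$ and $\|\phi\|_{L^4}$ by $C(\|Z\phi\|+\|\phi\|)$. By \eqref{eq:four}, the pairing
of the right side with $\phi$ is thus at most $C_vk^{-1}(\|Z\phi\|+\|\phi\|)$. Hence
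\[
\bar\theta(\Box+1)^{-1}\theta(\mathcal L+1)v\to v\qquad(k\to\infty).
\]
As $C_c^\infty$ is a core for $\mathcal L$, the operators $\bar\theta\,\Box\,\theta$ converge to $\mathcal L$ in the
strong resolvent sense. Their semigroups therefore converge strongly. For nonnegative $f_1,f_2\in C_c(\C)$ we obtain
$\iint K_W(s,z,w)f_1(z)f_2(w)\le\iint F(z,w)f_1(z)f_2(w)$, and the theorem follows.
\end{proof}

\appendix
\section{A Comparison with the Time Decay in \eqref{eq:raich}}\label{app}

Let $p$ be subharmonic and $\tau>0$. If $\mu\le2\mu(z)$ on $D(z,R)$, then the action in
Corollary \ref{cor:range} is at least $c\min\{s/\mu(z)^2,R/\mu(z)\}$, since a path either stays in that disc or
crosses its boundary. So we recover the factor $e^{-cs/\mu(z)^2}$ of \eqref{eq:raich} for $s\le R\mu(z)$.

This factor cannot hold for all $s$ and $z$ unless $\triangle p$ is constant. Indeed, choose $\lam$ and
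$f\ne0$ in the spectral subspace of $\Box$ for $[0,\lam]$. The function $\cosh(t\sqrt\Box)f$ solves an
elliptic equation with analytic coefficients, so $f$ is real analytic. Also
\[
|f(z)|\le H(2s,z,z)^{1/2}e^{s\lam}\|f\|\qquad(s>0).
\]
Thus \eqref{eq:raich} would force $f$ to vanish on the open set $\{2c\mu^{-2}>\lam\}$. This set is nonempty when
$\triangle p$ is not constant, which is a contradiction. The argument in \cite{Ra06} uses a spectral gap that is
uniform over the rescaled polynomials, but the gap after rescaling at $z$ is comparable to $\mu(z)^2$ times the original one.

\begin{thebibliography}{99}

\bibitem{Be96} B.~Berndtsson, \emph{$\bar\partial$ and Schr\"odinger operators}, Math. Z. \textbf{221} (1996), 401--413.

\bibitem{Ch91} M.~Christ, \emph{On the $\bar\partial$ equation in weighted $L^2$ norms in $\C^1$},
J. Geom. Anal. \textbf{1} (1991), 193--230.

\bibitem{CF05} M.~Christ and S.~Fu, \emph{Compactness in the $\bar\partial$-Neumann problem, magnetic Schr\"odinger
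operators, and the Aharonov--Bohm effect}, Adv. Math. \textbf{197} (2005), 1--10.

\bibitem{CT73} J.~M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle
Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{Da89} E.~B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge Univ. Press, 1989.

\bibitem{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{HSV25} M.~Hitrik, J.~Sj\"ostrand and M.~Vogel, \emph{Weyl laws for exponentially small singular values of
the $\bar\partial$ operator}, arXiv:2505.07292.

\bibitem{KS} D.~Kinderlehrer and G.~Stampacchia, \emph{An Introduction to Variational Inequalities and Their
Applications}, Academic Press, 1980.

\bibitem{Ko12} H.~Kova\v r\'\i k, \emph{Large time behavior of the heat kernel of two-dimensional magnetic
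Schr\"odinger operators}, arXiv:1007.1851.

\bibitem{Ku00} K.~Kurata, \emph{An estimate on the heat kernel of magnetic Schr\"odinger operators and uniformly
elliptic operators with non-negative potentials}, J. London Math. Soc. (2) \textbf{62} (2000), 885--903.

\bibitem{LY86} P.~Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator},
Acta Math. \textbf{156} (1986), 153--201.

\bibitem{LT97} M.~Loss and B.~Thaller, \emph{Optimal heat kernel estimates for Schr\"odinger operators with magnetic
fields in two dimensions}, Comm. Math. Phys. \textbf{186} (1997), 95--107.

\bibitem{Oh88} T.~Ohsawa, \emph{On the extension of $L^2$ holomorphic functions II},
Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 265--275.

\bibitem{OT87} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions},
Math. Z. \textbf{195} (1987), 197--204.

\bibitem{Ra06} A.~Raich, \emph{Heat equations in $\R\times\C$}, J. Funct. Anal. \textbf{240} (2006), 1--35;
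arXiv:math/0508571.

\bibitem{Ra07} A.~Raich, \emph{Pointwise estimates for relative fundamental solutions of heat equations in
$\R\times\C$}, Math. Z. \textbf{256} (2007), 193--220; arXiv:math/0605349.

\bibitem{Si84} B.~Simon, \emph{Semiclassical analysis of low lying eigenvalues, II. Tunneling},
Ann. of Math. \textbf{120} (1984), 89--118.

\bibitem{SV23} J.~Sj\"ostrand and M.~Vogel, \emph{Tunneling for the $\bar\partial$-operator}, arXiv:2303.06096.

\end{thebibliography}

\end{document}
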